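# Tame forms of open polydiscs: a proof by expanding a determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducros proved that a non-Archimedean analytic space which becomes an open polydisc over a finite tamely ramified extension is already an open polydisc. We give a short elementary proof of the full theorem. We expand the coordinate functions in a suitable basis of the field extension. Multilinearity of the Jacobian determinant then shows that one can keep a single coefficient of each and obtain coordinates over the ground field. No reduction of a ring of functions, graded or otherwise, is used.

## 1. Introduction

### The theorem

Let $k$ be a complete non-Archimedean field; its absolute value may be trivial. Analytic spaces are those of Berkovich [B1, B2]. For $r=(r_1,\dots,r_n)\in\mathbb R_{>0}^n$, let $D_k(r)$ be the open polydisc defined by $|T_i|<r_i$ for all $i$. A tilde denotes an ordinary residue field or residue class.

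Let $L/k$ be a finite separable extension of degree $d$. Put $e=[\,|L^*|:|k^*|\,]$ and $m=[\widetilde L:\widetilde k]$. The extension is *tamely ramified* if

$$d=em,\qquad e\neq0\text{ in }\widetilde k,\qquad \widetilde L/\widetilde k\text{ is separable}.$$

This is the usual definition, and it agrees with the one in [D, §2].

For such an extension, choose $u_1,\dots,u_m\in L$ lifting a basis of $\widetilde L/\widetilde k$. Choose $\pi_1,\dots,\pi_e\in L^*$ whose absolute values represent the classes of $|L^*|/|k^*|$. Let

$$b_1,\dots,b_d\quad\text{be the products}\quad u_\alpha\pi_\beta .$$

They form a $k$-basis of $L$ (Lemma 1).

**Theorem.** *Let $L/k$ be finite, separable and tamely ramified. Let $X$ be a $k$-analytic space with an isomorphism $(T_1,\dots,T_n):X_L\to D_L(r)$. Write*

$$T_i=\sum_{j=1}^d b_j f_{ij},\qquad f_{ij}\in\mathcal O(X).\tag{1}$$

*Then there are indices $j_1,\dots,j_n$ such that $(f_{1j_1},\dots,f_{nj_n})$ is an isomorphism*

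$$X\xrightarrow{\ \sim\ }D_k(s),\qquad s_i=r_i/|b_{j_i}|.$$

*In particular, $X$ is an open $k$-polydisc whose polyradius satisfies*

$$|L^*|\,r_1^{\mathbb N}\cdots r_n^{\mathbb N}=|L^*|\,s_1^{\mathbb N}\cdots s_n^{\mathbb N}.$$

The last sentence is Ducros's theorem [D, Théorème 3.5]. As there, the dimension, radii and ground field are arbitrary. The extension need not be Galois, and its degree may be divisible by the residue characteristic.

### Previous work

Ducros's proof uses Temkin's graded reduction [T]. It develops graded commutative algebra and Galois theory and recasts tame ramification in that language. It then finds coordinates by applying graded versions of going-up, étaleness and Nakayama's lemma to the reductions of $\mathcal O(X)$ and $\mathcal O(X_L)$.

Schmidt [S] proved the analogue for closed discs. Chapuis [C] proved it for closed polydiscs on which the Galois action is residually affine. Both use graded reduction together with a graded Hilbert 90. Fantini and Turchetti [FT] use Weil restriction of formal models instead. They note that their method recovers Ducros's theorem in dimension one, over discretely valued fields and for a restricted class of extensions.

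In 2026, Ducros and Loeser [DL, Theorem 6.2] proved an analogue for Nash functions over henselian fields, by a proof they describe as completely parallel to that of [D]. To my knowledge, the argument of [D] has remained the only proof of the full analytic theorem.

### What is new

The new step is the choice of coordinates. We show that keeping *any* one term from each of the sums (1) gives a self-map of $D_L(r)$. The Jacobian determinants of these $d^n$ maps add up to $1$. One of them therefore has absolute value at least $1$ at the origin, and the corresponding map is an automorphism. This replaces all the graded algebra, and it gives the explicit form of the theorem stated above.

The outer plan, to find functions on $X$ that are coordinates on $X_L$ and then descend, is Ducros's. So is the use of an orthogonal basis of $L/k$. Recovering coefficients by traces is the classical device behind Hilbert 90. The three lemmas below are known in substance. We prove all of them, so the argument relies on none of the papers just discussed.

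### Foundations used

We use the following basic facts about analytic spaces [B1, Chapters 1–2; B2, §§1.2–1.4].

* The analytic functions on $D_k(r)$ are the power series converging on every closed polydisc of polyradius $tr$ with $0<t<1$. A morphism $Z\to D_k(r)$ is a tuple of functions $f_i\in\mathcal O(Z)$ with $|f_i(z)|<r_i$ for all $z\in Z$.
* For $L/k$ finite, $X_L$ is obtained by replacing each affinoid domain $\mathcal M(A)$ of $X$ by $\mathcal M(A\otimes_kL)$. Hence $\mathcal O(X_L)=\mathcal O(X)\otimes_kL$, which gives the expansion (1). If $L/k$ is Galois, the topological space $X$ is the quotient of $X_L$ by the Galois group.
* Affinoid domains are characterized by their universal property. Morphisms glue along a family of affinoid domains if every point has a neighbourhood that is a finite union of members containing that point.

## 2. The one consequence of tameness that we need

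Write $\operatorname{Tr}=\operatorname{Tr}_{L/k}$.

**Lemma 1.** *The elements $b_1,\dots,b_d$ form a $k$-basis of $L$. The dual basis $(b_j^*)$, defined by $\operatorname{Tr}(b_j^*b_l)=\delta_{jl}$, satisfies*

$$|b_j|\,|b_j^*|\le1\qquad\text{for all }j.$$

*Proof.* For $c_\alpha\in k$ we have $|\sum c_\alpha u_\alpha|=\max|c_\alpha|$, because the $\widetilde u_\alpha$ are linearly independent. Since the $|\pi_\beta|$ are distinct modulo $|k^*|$, it follows that

$$\Big|\sum_j c_jb_j\Big|=\max_j|c_j|\,|b_j|\qquad(c_j\in k).\tag{2}$$

So the $b_j$ are linearly independent. There are $em=d$ of them, so they form a basis.

Let $\theta\in L$ with $|\theta|\le1$, and write

$$\theta u_\alpha=\sum_\gamma a_{\alpha\gamma}u_\gamma+\varepsilon_\alpha,\qquad a_{\alpha\gamma}\in k,\quad |a_{\alpha\gamma}|\le1,\quad|\varepsilon_\alpha|<1.$$

Multiply by $\pi_\beta$. Since $|\varepsilon_\alpha\pi_\beta|<|u_\alpha\pi_\beta|$, formula (2) shows that the coefficient of $u_\alpha\pi_\beta$ in $\theta u_\alpha\pi_\beta$ has residue class $\widetilde a_{\alpha\alpha}$. Summing over $\alpha$ and $\beta$ gives

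$$\widetilde{\operatorname{Tr}\theta}=e\cdot\operatorname{Tr}_{\widetilde L/\widetilde k}(\widetilde\theta).$$

As $e\ne0$ in $\widetilde k$ and $\widetilde L/\widetilde k$ is separable, we can choose $\theta$ with $|\theta|\le 1$ and $|\operatorname{Tr}\theta|=1$.

The coefficient of $b_j$ in any $z\in L$ is $\operatorname{Tr}(b_j^*z)$. For $z=\theta/b_j^*$ it equals $\operatorname{Tr}\theta$. So (2) gives $|b_j|\le|z|\le1/|b_j^*|$. ∎

The existence of a nonzero $\theta$ with $|\operatorname{Tr}\theta|=|\theta|$ is in fact equivalent to tameness [K]. We do not need this equivalence.

## 3. Two general facts

Neither fact involves ramification. The first is the inverse function theorem on an open polydisc; compare [D, Proposition 3.4]. We write $g'(0)$ for the Jacobian matrix of $g$ at the origin.

**Lemma 2.** *Let $D=D_L(r)$. A morphism $g:D\to D$ with $|\det g'(0)|\ge1$ is an automorphism.*

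*Proof.* Let $M$ be the set of $n$-tuples of formal series $h_i=\sum_{I\neq0}a_{iI}T^I$ over $L$ such that

$$|a_{iI}|\,r^I\le r_i\qquad\text{for all }i,I.$$

Such a tuple converges on $D$ and maps the closed polydisc of polyradius $tr$ into itself for each $0<t<1$. Conversely, an endomorphism of $D$ fixing $0$ satisfies these inequalities: evaluate it at the Gauss point of polyradius $tr$ and let $t\to1$. Thus $M$ is the set of endomorphisms of $D$ fixing $0$. It is closed under composition, sums, differences and $(T)$-adic limits.

Translation by $-g(0)$ is an automorphism of $D$, so we may assume $g\in M$. The matrix $A=g'(0)$ satisfies $|A_{ij}|\le r_i/r_j$. Its minor omitting row $j$ and column $i$ therefore has absolute value at most

$$\prod_{l\ne j}r_l\Big/\prod_{l\ne i}r_l=r_i/r_j .$$

By Cramer's rule and $|\det A|\ge1$, the linear map $A^{-1}$ also belongs to $M$. So $A$ is an automorphism of $D$. Replacing $g$ by $A^{-1}\circ g$, we may assume that $g=T-h$, where $h\in M$ has order at least $2$.

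Define $v_0=0$ and $v_{N+1}=T+h\circ v_N$. These tuples lie in $M$. Because $h$ has order at least $2$, induction gives $v_{N+1}\equiv v_N \pmod{(T)^{N+1}}$. Their $(T)$-adic limit $v\in M$ satisfies $g\circ v=T$.

The linear part of $v$ is the identity, so the same construction gives $w\in M$ with $v\circ w=T$. Then $g=g\circ v\circ w=w$, and $v$ is a two-sided inverse of $g$. ∎

The second fact is an easy case of descent for isomorphisms. See [CT] for much more general results.

**Lemma 3.** *Let $f:X\to Y=D_k(s)$ be a morphism of $k$-analytic spaces, and let $L/k$ be finite and separable. If $f_L$ is an isomorphism, so is $f$.*

*Proof.* Enlarge $L$ so that it is Galois, with group $G$. Passing to quotients by $G$ shows that $f$ is a homeomorphism. It suffices to show that $f$ identifies each affinoid domain $U=\mathcal M(A)$ of $X$ with an affinoid domain of $Y$, since the inverses $f(U)\to U$ then glue.

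The compact set $f(U)$ lies in a closed polydisc $\mathcal M(B)\subset Y$. We check that $B\to A$ has the universal property defining an affinoid domain with underlying set $f(U)$. Let $B\to C$ be a bounded homomorphism to an affinoid algebra over a complete extension of $k$, such that $\mathcal M(C)$ maps into $f(U)$. A subscript $L$ denotes tensor product with $L$ over $k$.

The space $\mathcal M(C_L)$ maps into the preimage of $f(U)$ in $Y_L$. This preimage is the affinoid domain $f_L(U_L)$, whose algebra is $A_L$. Hence $B_L\to C_L$ factors uniquely through a bounded homomorphism $A_L\to C_L$. By uniqueness this homomorphism commutes with $G$, so it restricts to the required factorization $A\to C$. The latter is unique because its extension to $L$ is. ∎

## 4. Proof of the theorem

Identify $X_L$ with $D=D_L(r)$ by means of the $T_i$.

**Step 1: each term of (1) satisfies the same bound as the sum.** Fix $i$ and $x\in X$. Let $\Omega$ be a complete algebraically closed extension of $\mathcal H(x)$. Each $k$-embedding $\sigma:L\to\Omega$ is isometric. Together with $x$, it defines an $\Omega$-valued point of $X_L$, at which $T_i$ takes the value

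$$t_\sigma=\sum_l\sigma(b_l)f_{il}(x).$$

Thus $|t_\sigma|<r_i$. Since $\sum_\sigma\sigma(b_j^*b_l)=\delta_{jl}$, we have

$$f_{ij}(x)=\sum_\sigma\sigma(b_j^*)\,t_\sigma .$$

Lemma 1 now gives

$$|b_j|\,|f_{ij}(x)|\le|b_j|\,|b_j^*|\max_\sigma|t_\sigma|<r_i.\tag{3}$$

Consequently, every $J=(j_1,\dots,j_n)\in\{1,\dots,d\}^n$ defines a morphism

$$g_J=(b_{j_1}f_{1j_1},\dots,b_{j_n}f_{nj_n}):D\longrightarrow D.$$

**Step 2: one of these morphisms is an automorphism.** Differentiate (1) at the origin of $D$. This writes each row of the identity matrix as a sum of $d$ row vectors. The determinant is linear in each row, so

$$1=\sum_J\det g_J'(0).$$

By the ultrametric inequality, $|\det g_J'(0)|\ge1$ for some $J$. By Lemma 2, this $g_J$ is an automorphism of $D$.

**Step 3: descent.** For this $J$, put $s_i=r_i/|b_{j_i}|$. By (3), the tuple $f=(f_{1j_1},\dots,f_{nj_n})$ defines a morphism $X\to D_k(s)$. The composite of $f_L$ with the isomorphism

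$$D_L(s)\to D_L(r),\qquad(z_i)\mapsto(b_{j_i}z_i),$$

is $g_J$. So $f_L$ is an isomorphism, and by Lemma 3 so is $f$.

Finally, $|L^*|s_i=|L^*|r_i$ for each $i$, which gives the stated equality of monoids. ∎

## 5. Remarks

**The unramified case.** If $L/k$ is unramified, take $\pi_1=1$. Then all $|b_j|=1$, so $s=r$. In particular, an unramified form of the open unit polydisc is the open unit polydisc, as in [D, Corollaire 3.6].

**Where tameness enters.** It is used only through Lemma 1, to obtain (3). Ducros's wild counterexample shows how that inequality can fail. Take

$$k=\mathbb Q_2,\qquad L=k(\sqrt2),\qquad X=\{|z^2-2|<|2|\}.$$

Then $X_L$ is the open disc of radius $r=|\sqrt2|$ with coordinate $T=z-\sqrt2$. In the basis $1,\sqrt2$, the two terms of $T$ are $z$ and $-\sqrt2$, and both have absolute value exactly $r$ everywhere. Correspondingly, $|b_j|\,|b_j^*|=|2|^{-1}>1$.

**Comparison with the original proof.**

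| Task | In [D] | Here |
|---|---|---|
| Exploit tameness | Graded Hensel lemma, graded Galois theory, base change for graded reductions | One trace computation |
| Choose $n$ functions on $X$ | Graded reductions of rings of functions, going-up, étaleness, Nakayama | Multilinearity of the determinant |
| Recognize coordinates | Structure of the graded local ring of a polydisc | Cramer's rule and one iteration |
| Descend the isomorphism | Boundaries, local finiteness, faithful flatness | Universal property of affinoid domains |
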